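\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\us}{u^{\sharp}}
\newcommand{\norm}[1]{\|#1\|}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[A small rigid ball in a rotational 3D perfect flow]{Motion of a small rigid ball through the vorticity of a 3D perfect incompressible flow}
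\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the zero-radius limit of a rigid ball of fixed density which crosses the vorticity of an arbitrary smooth solution of the 3D incompressible Euler equations. The expected limit is the equation of Auton, Hunt and Prud'homme, which contains an added mass and a lift force. Since the ball strains the fluid at a rate inversely proportional to its radius, the Cauchy theory only gives a lifespan of the order of the radius.
We prove that the flow remains smooth for a time independent of the radius, provided that the vortex lines are initially diverted from the vicinity of the ball and from a tube along its path. The thickness of this tube may be any small fraction of the radius, and the force obeys the expected law up to an error proportional to this fraction.
We deduce that the solution of the Auton--Hunt--Prud'homme equation is, on a short but fixed time interval, the limit of trajectories of classical solutions of the fluid-solid system, at a rate linear in the radius.
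We also show that bounded changes of the vorticity at the scale of the ball can produce any other lift in the limit, and that a fast ball in a periodic flow is deflected by a potential which is a circulation of the flow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We are interested in the \textbf{motion of a small rigid ball through a rotational 3D perfect incompressible flow}. The fluid fills the exterior of the ball, satisfies the Euler equations and slips along the sphere, and its pressure accelerates the ball. The ball has radius $\eps$ and a fixed density $\varrho\geq0$ relative to the fluid; the value $\varrho=0$ is a common model for a bubble. Away from the ball, the fluid is close to a given smooth \emph{ambient flow}, with velocity $\bar v$, pressure $\bar q$ and vorticity $\bar\omega$. The equations are written in Section~\ref{sec:eq}. The question is to find the limit, as $\eps\to0$, of the trajectory $h$ of the center.
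\smallskip

The answer used in fluid mechanics is the \textbf{Auton--Hunt--Prud'homme equation} \cite{AHP}:
\begin{equation}\label{AHP}
\Big(\varrho+\frac12\Big)h''=-\frac32\nabla\bar q(t,h)+\frac12\big(\bar v(t,h)-h'\big)\wedge\bar\omega(t,h).
\end{equation}
The added mass and pressure terms are already present in potential flows, see Taylor \cite{Taylor}. The last term is \textbf{Auton's lift}. It plays, for a simply connected body, the role of the Kutta--Joukowski force: there is no circulation around a ball, and the lift comes from the vortex lines which it bends. Auton \cite{Auton} computed it for the steady problem linearized in the vorticity, building on the work of Darwin \cite{Darwin} and Lighthill \cite{Lighthill} on drift. Equation \eqref{AHP} is a basic ingredient of models of bubbly flows, see \cite{ME}. We do not know of an earlier proof that its solutions are limits of trajectories of the nonlinear system.
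\smallskip

The \textbf{vanishing body limit} in a perfect fluid is well understood in 2D, see \cite{ILL} for a fixed obstacle and \cite{GLS1,GLS2,GMuS} for moving bodies, and it has been studied for axisymmetric rings in \cite{Meyer}. In 3D without symmetry, the closest work, and our starting point, is that of Glass, Meyer and Sueur \cite{GMS}. They consider a rigid loop with a shrinking cross-section, with the vorticity at a positive distance from the loop. They identify the limit when the mass is fixed, show that the velocity may diverge when the density is fixed, and point out that the vanishing body limit is otherwise open for the 3D Euler equations. For viscous fluids much more is known, see for instance \cite{HI}. The joint limits of small size and small viscosity in \cite{ILL2,You} assume that the body is smaller than the viscous scale, which is the regime opposite to that of \eqref{AHP}.
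\smallskip

To see the lift, one has to let the ball enter the vorticity, and the difficulty is then \textbf{vortex stretching}. The flow around the ball has a gradient of order $1/\eps$, so the Cauchy theory (see for instance \cite{RR}) provides a lifespan of order $\eps$, during which the velocity of the ball hardly changes. Moreover, this flow has two stagnation points on the sphere, near which the vorticity can be amplified like $e^{ct/\eps}$. One cannot count on the smallness of the disturbance of the velocity: a swirl which is arbitrarily small in $L^\infty$ can make a smooth flow blow up in an arbitrarily short time \cite{SWZ}. Finally, the force in \eqref{AHP} is of order $\eps^3$, whereas the pressure, of order one, acts on an area of order $\eps^2$.
\smallskip

Our first result, Theorem~\ref{thm:force}, gives a \textbf{lifespan independent of the radius}. We assume that the initial vortex lines avoid a neighborhood of the ball of size $\eps$, and a tube of radius $\delta\eps$ around the line of fluid particles that will hit the front stagnation point. Here $\delta$ is as small as one wishes, so that the ball meets the ambient vorticity over almost all of its cross-section. Then the flow is smooth up to a time $T=\delta^N$ for all $\eps\leq T$, and, after an initial layer, the force is the one in \eqref{AHP} up to an error $O(\delta)$.

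Our main result, Theorem~\ref{thm:main}, is the \textbf{zero-radius limit}: for every ambient flow, every density and every nonzero initial relative velocity, the solution of \eqref{AHP} is the limit on $[0,T]$, at the rate $O(\eps)$, of trajectories of classical solutions. Some condition on the vorticity at the scale of the ball is unavoidable. Indeed, Theorem~\ref{thm:other} shows that uniformly bounded initial vorticities, equal to the ambient one outside sets of vanishing volume, can produce \textbf{any other lift}. Since our estimates are uniform in the speed of the ball, they also describe long paths. Theorem~\ref{thm:fast} shows that a \textbf{fast ball} in a periodic flow moves transversally like a particle in a potential, given by a circulation of the ambient flow.
\smallskip

The analysis rests on an \textbf{exact formula for the lift}. Expressions of the force as integrals of the vorticity are classical, see \cite{Howe,Magnaudet} and \cite[Section 2]{GMS}. We observe that for a ball such an integral can be rewritten as the lift in \eqref{AHP}, with $\bar\omega$ replaced by the average, against an explicit probability measure, of the derivative along the vorticity of the labels of the streamlines. By Ertel's identity \cite{Ertel} this derivative is almost conserved, although the vorticity itself is strongly stretched. This yields Auton's coefficient without the drift function. The same labels keep the vorticity away from the stagnation points, and the wake, whose length is $1/\eps$ in units of the radius, is controlled in a Morrey norm.

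We do not treat data whose vorticity touches the stagnation line, times as long as the lifespan of the ambient flow, or other shapes; see Remark~\ref{rem:limits}.

\section{A rigid ball in an ambient perfect incompressible flow}

\subsection{Equations of the system}\label{sec:eq}

We fix a solution $(\bar v,\bar q)$ of the incompressible Euler equations on $[0,\bar T]\times\R^3$, such that $\bar v$ and $\nabla\bar q$ are bounded together with all their derivatives, and we set $\bar\omega=\curl\bar v$. This covers $H^\infty$ solutions, smooth periodic solutions and shear flows. Let $B$ be the unit ball and let $n$ be the unit normal pointing out of the solid. The fluid velocity $v$ and pressure $q$ satisfy
\begin{equation}\label{euler}
\begin{gathered}
\de_tv+v\cdot\nabla v+\nabla q=0,\quad \div v=0\quad\text{for }|x-h(t)|>\eps,\\
(v-h')\cdot n=0\quad\text{for }|x-h(t)|=\eps,
\end{gathered}
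\end{equation}
with $v-\bar v$ and $\nabla(q-\bar q)$ square integrable. The pressure exerts no torque on a ball, and Newton's law reads
\begin{equation}\label{newton}
\varrho h''=F,\qquad F(t):=-\frac1{\eps^3|B|}\int_{|x-h(t)|=\eps}q\,n\dd\sigma .
\end{equation}
We take
\begin{equation}\label{init}
h(0)=0,\qquad h'(0)=\bar v(0,0)-\Lambda e_1,\qquad\Lambda\geq1 .
\end{equation}
Every initial condition with a nonzero relative velocity has this form after a translation, a rotation and a change of the unit of time.

We will also consider \eqref{euler} alone, for a prescribed $h\in W^{2,\infty}(0,T)$; then $q$ and $F$ are defined for almost every $t$. A solution is called \emph{classical} if $(v-\bar v)(t,h(t)+\cdot)$ is Lipschitz in time with values in every $H^k$ and, when \eqref{newton} is imposed, $h\in C^2$. For a prescribed $h$, such a solution is determined by its initial datum, by the usual $L^2$ estimate of the difference of two solutions.

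\subsection{Reformulation at the scale of the ball}

Let $\eps\leq1$. We set
\[
\alpha:=\frac\eps\Lambda,\qquad s:=\frac t\alpha,\qquad S:=\frac T\alpha,\qquad y:=\frac{x-h(t)}\eps,
\]
and
\[
u:=\frac{v-h'}\Lambda,\quad \pi:=\frac{q+\eps h''\cdot y}{\Lambda^2},\qquad
a:=\frac{\bar v-h'}\Lambda,\quad \pi_a:=\frac{\bar q+\eps h''\cdot y}{\Lambda^2}.
\]
We write $r=|y|$, $n=y/r$ and $y_\perp=y-y_1e_1$. In the variables $(s,y)$, the pair $(u,\pi)$ solves the Euler equations in $\cF:=\{r>1\}$ with $u\cdot n=0$ on $\de B$, and $(a,\pi_a)$ solves them in $\R^3$. Let $V(s):=a(s,0)$, $\omega:=\curl u$ and $\omega_a:=\curl a=\alpha\bar\omega$. We have
\begin{gather}
|\nabla a|\lesssim\alpha,\qquad|\nabla^2a|\lesssim\alpha\eps,\label{esta}\\
F=h''-\frac{\Lambda^2}{\eps|B|}\int_{\de B}\pi n\dd\sigma,\qquad
\nabla\pi_a(s,0)=\frac\eps{\Lambda^2}\big(\nabla\bar q(t,h)+h''\big).\label{Fscaled}
\end{gather}

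In all our solutions $\omega$ vanishes in a neighborhood of the sphere, possibly very thin, and we extend it by zero in $B$. We look for the velocity in the form
\begin{equation}\label{decomp}
u=\us+\nabla\varphi,\qquad\us=a+z,
\end{equation}
where $z$ is a divergence-free field in $L^2(\R^3)$, $\curl\us=\omega$ in the whole space, and $\varphi$ is the harmonic function in $\cF$ which vanishes at infinity and satisfies $\de_n\varphi=-\us\cdot n$ on $\de B$. The equation for $z$ is
\begin{equation}\label{sharp}
\de_s\us+\us\cdot\nabla\us+\nabla\pi^\sharp=\nabla\varphi\wedge\omega\quad\text{in }\R^3,\qquad\nabla(\pi^\sharp-\pi_a)\in L^2.
\end{equation}
Indeed, \eqref{sharp} means that $\de_s\us+\omega\wedge u+\nabla(\pi^\sharp+\frac12|\us|^2)=0$. Hence it implies that $u$ solves the Euler equations in $\cF$ with the pressure
\begin{equation}\label{pressure}
\pi=\pi^\sharp+\tfrac12|\us|^2-\tfrac12|u|^2-\de_s\varphi .
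\end{equation}

For $c\in\R^3$, the potential flow past $B$ with velocity $c$ at infinity is
\[
U_c:=c+\nabla\Phi_c,\qquad\Phi_c:=\frac{c\cdot y}{2r^3},\qquad\nabla\Phi_c=\frac{c-3(c\cdot n)n}{2r^3}.
\]
The function $\tilde\varphi:=\varphi-\Phi_V$ has the Neumann datum $-(a-V+z)\cdot n$, which has zero mean. Schauder estimates \cite[Chapter 6]{GT} and the expansion of harmonic functions at infinity give
\begin{equation}\label{neumann}
r^3|\nabla\tilde\varphi(y)|+r^4\norm{\nabla^2\tilde\varphi}_{C^{1/2}(\cF\cap B(y,1))}\lesssim\alpha+\norm z_{C^{1,1/2}} .
\end{equation}

\subsection{Wellposedness}

Let $\PP$ be the Leray projector on $\R^3$ and $\QQ=\mathrm{Id}-\PP$. The following statement, in which $\eps$ and $\Lambda$ are fixed, is proved in the Appendix.

\begin{prop}\label{prop:wp}
Let $h\in W^{2,\infty}(0,T)$, $d\in(0,1)$, and let $m_0\in C_c^\infty(\R^3;\R^3)$ be such that $\omega_0:=\omega_a(0)+\curl m_0$ is supported in $\{r\geq2\}$. Then \eqref{decomp}--\eqref{sharp} has a local solution $z$, of class $C^1$ in time with values in every $H^k$, such that $z(0)=\PP m_0$. It can be continued within $[0,S]$ as long as $z$ is bounded in $W^{1,\infty}$ and $\supp\omega\subset\{r\geq1+d\}$.

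On any set of data for which these two bounds hold uniformly up to the time $S$, the map $(h,m_0)\mapsto z$ is continuous from $C^1([0,T])\times H^\infty$ to $C([0,S];H^k)$ for every $k$.
\end{prop}

\subsection{Reformulation of the force}

We introduce the radial functions
\[
\kappa:=(1-r^{-3})^{1/2},\qquad w:=1-\kappa\Big(1+\frac1{2r^3}\Big).
\]
They satisfy $0\leq w\lesssim r^{-6}$. As a function of $\sigma=r^3$, $w$ is the derivative of $\sigma-\sigma(1-1/\sigma)^{3/2}$, which goes from $1$ to $3/2$ on $[1,\infty)$. Hence $\int_\cF w\dd y=|B|/2$, and
\[
\mathrm{d}\nu:=\frac2{|B|}\,w\dd y
\]
is a probability measure on $\cF$. We will also use the Morrey norm
\[
\norm f_\cM:=\sup_{y\in\R^3,\ \rho\geq1}\rho^{-1/2}\norm f_{L^2(B(y,\rho))},
\]
which is of order one for a field of order one in a straight tube of unit radius, whatever its length. We set $\norm z_*:=\norm z_{C^{1,1/2}}+\norm z_\cM$.

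\begin{prop}\label{prop:force}
For a solution given by Proposition~\ref{prop:wp},
\begin{equation}\label{forceformula}
F=-\frac12h''-\frac32\nabla\bar q(t,h)+\frac12\big(\bar v(t,h)-h'\big)\wedge\omega^*+R,
\end{equation}
where
\begin{equation}\label{omegastar}
\omega^*:=\frac1\alpha\int_\cF\omega\cdot\nabla(\kappa y)\dd\nu
\qquad\text{and}\qquad|R|\lesssim\frac{\Lambda^2}\eps\big(\alpha+\norm z_*\big)^2 .
\end{equation}
Moreover, $\omega^*$ and $R$ are continuous functions of $t$, $h(t)$, $h'(t)$ and $z(s)\in H^4$.
\end{prop}

The proof uses two lemmas. The first one is the source of Auton's coefficient.

\begin{lem}\label{lem:identity}
Let $\omega$ be a smooth, bounded, divergence-free field vanishing near $\overline B$. Then for all $V,e\in\R^3$,
\[
\int_\cF\omega\cdot(\nabla\Phi_V\wedge\nabla\Phi_e)\dd y=\frac{|B|}2\,e\cdot\Big(V\wedge\int_\cF\omega\cdot\nabla(\kappa y)\dd\nu\Big).
\]
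\end{lem}

\begin{proof}
Let $c=V\wedge e$. Since $(e\cdot n)V\wedge n+(V\cdot n)n\wedge e=c-(c\cdot n)n$, we have
\[
\nabla\Phi_V\wedge\nabla\Phi_e=\frac{3(c\cdot n)n-2c}{4r^6}.
\]
Let $j:=\kappa-1+\frac1{2r^3}=O(r^{-6})$. From $\kappa^2=1-r^{-3}$ and $r\kappa\kappa'=\frac32r^{-3}$ we get
\[
j-w\kappa=-\frac1{2r^6},\qquad r(j'-w\kappa')=\frac3{4r^6}.
\]
Therefore
\[
\nabla\Phi_V\wedge\nabla\Phi_e=-w\,\nabla(\kappa\,c\cdot y)+\nabla(j\,c\cdot y).
\]
The last term has zero integral against $\omega$, because $j\,c\cdot y=O(r^{-5})$. We conclude with $-c\cdot f=e\cdot(V\wedge f)$.
\end{proof}

The second lemma is a classical property of singular integrals, see \cite{Peetre}.

\begin{lem}\label{lem:morrey}
For $f\in L^2(\R^3)$ we have $\norm{\PP f}_\cM\lesssim\norm f_\cM$ and $\norm{\QQ f}_{L^\infty}\lesssim\norm f_{C^{1/2}}+\norm f_\cM$.
\end{lem}

\begin{proof}
For $\rho\geq1$, a dyadic decomposition gives
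\[
\int_{|y'-y|>2\rho}|y'-y|^{-3}|f(y')|\dd y'\lesssim\rho^{-1}\norm f_\cM .
\]
We split $f$ with a smooth cutoff equal to $1$ on $B(y,2\rho)$ and supported in $B(y,3\rho)$. The outer part contributes $O(\rho^{-1}\norm f_\cM)$ pointwise on $B(y,\rho)$. For the inner part we use the $L^2$ boundedness of $\PP$, respectively the H\"older estimate for $\QQ$ with $\rho=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:force}]
Near $\overline B$, the field $\us$ is the gradient of a harmonic function, and \eqref{sharp} gives $\nabla(\pi^\sharp+\frac12|\us|^2)=-\de_s\us$. We write there
\[
\us=W+\nabla\sum_{l\geq2}\Theta_l,\qquad W:=\us(s,0),
\]
where $\Theta_l$ is a homogeneous harmonic polynomial of degree $l$. In particular $\Theta_2=\frac12y\cdot\Sigma y$, where $\Sigma=\nabla\us(s,0)$ is symmetric and traceless. Then, as in Weiss's sphere theorem \cite{Weiss},
\[
\varphi=\Phi_W+\sum_{l\geq2}\frac l{l+1}r^{-2l-1}\Theta_l,\qquad\text{so that}\qquad\int_{\de B}\varphi n\dd\sigma=\frac{|B|}2W .
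\]
By \eqref{pressure} and the mean value property,
\[
-\int_{\de B}\pi n\dd\sigma=\frac32|B|W'+\frac12\int_{\de B}|u|^2n\dd\sigma .
\]
On $\de B$ we have $u=U_W+\tilde u$, where
\[
U_W=\frac32\big(W-(W\cdot n)n\big),\qquad\tilde u=\sum_{l\geq2}\frac{2l+1}{l+1}\nabla_{\de B}\Theta_l,
\]
and $|\tilde u|\lesssim\alpha+\norm z_*$ by \eqref{neumann}. The integral of $|U_W|^2n$ vanishes by parity. The surface divergence of $n_iU_W$ is a polynomial of degree $2$ in $n$, so only $l=2$ contributes to the cross term:
\[
\int_{\de B}(U_W\cdot\tilde u)n\dd\sigma=\frac52\int_{\de B}\big(W\cdot\Sigma n-(W\cdot n)(n\cdot\Sigma n)\big)n\dd\sigma=\frac52\Big(1-\frac25\Big)|B|\Sigma W.
\]
Since $W'+\Sigma W=-\nabla\pi^\sharp(s,0)$, we obtain
\begin{equation}\label{force1}
-\frac1{|B|}\int_{\de B}\pi n\dd\sigma=-\frac32\nabla\pi^\sharp(s,0)+\frac1{2|B|}\int_{\de B}|\tilde u|^2n\dd\sigma .
\end{equation}

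Next we subtract the equation of $a$ from \eqref{sharp}. As $\div(a\cdot\nabla z)=\div(z\cdot\nabla a)$, we find
\begin{equation}\label{force2}
\nabla\pi^\sharp=\nabla\pi_a+\QQ[\nabla\Phi_V\wedge\omega]+\QQ[\nabla\tilde\varphi\wedge\omega-2z\cdot\nabla a-z\cdot\nabla z].
\end{equation}
If $f\in L^2$ vanishes near the origin, the explicit kernel of $\QQ$ gives
\begin{equation}\label{kernel}
\frac32\,e\cdot\QQ f(0)=\frac1{|B|}\int\nabla\Phi_e\cdot f\dd y .
\end{equation}
With Lemma~\ref{lem:identity}, this yields $-\frac32\QQ[\nabla\Phi_V\wedge\omega](0)=\frac\alpha2V\wedge\omega^*$. Inserting \eqref{force1} and \eqref{force2} in \eqref{Fscaled}, we get \eqref{forceformula} with
\[
R=\frac{\Lambda^2}\eps\Big(\frac32\QQ[2z\cdot\nabla a+z\cdot\nabla z-\nabla\tilde\varphi\wedge\omega](0)+\frac1{2|B|}\int_{\de B}|\tilde u|^2n\dd\sigma\Big).
\]
The terms $z\cdot\nabla a$ and $z\cdot\nabla z$ are estimated by Lemma~\ref{lem:morrey}. The term $\nabla\tilde\varphi\wedge\omega$ is estimated by \eqref{kernel}, \eqref{neumann} and $|\omega|\lesssim\alpha+\norm z_*$. The continuity is read off these formulas.
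\end{proof}

\section{The zero-radius limit}

\subsection{General framework}

We return to the original variables. Given $\delta\in(0,1)$ and $T\in(0,\bar T]$, let
\[
\cH:=\big\{h\in W^{2,\infty}(0,T)\ :\ h\text{ satisfies \eqref{init} and }|h''|\leq\Lambda/\delta\big\}.
\]
For $h\in\cH$ and $t\in[0,T]$, consider the initial position of the particle of the ambient flow which is at $h(t)$ at time $t$. When $T/\delta$ is small, these points form a graph over a segment of the $x_1$-axis (see Lemma~\ref{lem:curve}). We prolong it by two half-lines parallel to $e_1$ into a graph $\cC_h$ over the whole axis, which we call the \emph{incoming curve}.

\begin{defn}\label{def:adapted}
Let $M\geq1$. An initial datum for \eqref{euler} is \emph{adapted to $h$} if its vorticity is $\bar\omega(0)+\curl m$, where
\begin{enumerate}
\item $m$ is smooth, compactly supported in $\{\dist(x,\cC_h)\leq3\eps/\delta\}$, and $|m|\leq M\eps/\delta$;
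\item $|\curl m|+\delta\eps|\nabla\curl m|\leq M$;
\item $\bar\omega(0)+\curl m=0$ in $B(0,2\eps)$ and in $\{\dist(x,\cC_h)\leq\delta\eps,\ |x_1|\leq\Lambda T/\delta\}$.
\end{enumerate}
Its \emph{defect} is
\[
\eta:=\sup\big\{|\curl m(x)|\ :\ |x|>4\eps,\ \dist(x,\cC_h)>5\delta\eps\big\}.
\]
\end{defn}

The initial velocity is determined by its vorticity, the boundary condition and the condition $v-\bar v\in L^2$. A datum with zero defect has exactly the ambient vorticity, except near the initial position of the ball and in a tube much thinner than the ball. Such data exist for every $h\in\cH$, with $M$ depending only on $\bar v$, see Lemma~\ref{lem:data}.

\subsection{Case of a prescribed motion}

\begin{thm}\label{thm:force}
For every $M\geq1$ there exist $N\geq2$, $C$ and $\delta_0>0$, depending only on $\bar v$ and $M$, such that the following holds. Let
\[
0<\delta\leq\delta_0,\qquad T=\delta^N,\qquad0<\eps\leq T,\qquad\Lambda\geq1,\qquad h\in\cH .
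\]
Then for every datum adapted to $h$, with defect $\eta$, the system \eqref{euler} has a classical solution on $[0,T]$. It satisfies
\begin{equation}\label{fluidest}
|\curl v|\leq\delta^{-N/2},\qquad|v-\bar v|\leq\frac{C\Lambda\eps^3}{|x-h(t)|^3}+\delta^{-N/2}\eps,
\end{equation}
and the force on the ball is
\begin{equation}\label{forcelaw}
F=-\frac12h''-\frac32\nabla\bar q(t,h)+\frac12\big(\bar v(t,h)-h'\big)\wedge\big(\bar\omega(t,h)+E\big)+R,
\end{equation}
where
\begin{equation}\label{errors}
|E(t)|\leq C\Big(\delta+\eta+\frac\eps{\eps+\Lambda t}\Big),\qquad|R(t)|\leq\delta^{-N/2}\eps .
\end{equation}
\end{thm}

\subsection{Case of a free ball}

The right-hand side of \eqref{AHP} is smooth and grows at most linearly in $h'$. Hence \eqref{AHP}, \eqref{init} has a unique solution $h^*$ on $[0,\bar T]$. Our main result is the following.

\begin{thm}\label{thm:main}
There exist $M$, $N$, $C$ and $\delta_0>0$, depending only on $\bar v$, such that the following holds for all $\varrho\geq0$, $\Lambda\geq1$ and $\delta\leq\delta_0$, with $T=\delta^N$.
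\begin{enumerate}
\item For every $\eps\leq T$, the system \eqref{euler}--\eqref{init} has a classical solution on $[0,T]$ whose datum is adapted to $h\in\cH$ and has zero defect. It satisfies
\[
\Big|\Big(\varrho+\frac12\Big)h''+\frac32\nabla\bar q(t,h)-\frac12\big(\bar v(t,h)-h'\big)\wedge\bar\omega(t,h)\Big|\leq C\Lambda\Big(\delta+\frac\eps{\eps+\Lambda t}\Big).
\]
\item For every $\eps\leq\delta^3T$, the system \eqref{euler}--\eqref{init} has a classical solution $(h^\eps,v^\eps)$ on $[0,T]$ whose datum is adapted to $h^\eps\in\cH$ and has a defect at most $C\delta$, and such that
\[
\norm{h^\eps-h^*}_{C^1([0,T])}=O(\eps)\qquad\text{as }\eps\to0 .
\]
\end{enumerate}
In both cases the fluid satisfies \eqref{fluidest}, and the initial vorticity equals $\bar\omega(0)$ outside a set of volume $O(\eps^2)$.
\end{thm}

\begin{rem}\label{rem:limits}
\textbf{1)} The position of the tube depends on the trajectory, and the two are found together by a fixed point. Only the initial datum is prepared; no external force acts.

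\textbf{2)} The tube changes the lift by an amount $O(\delta)$ which need not vanish with $\eps$. The defect $O(\delta)$ in (2) is chosen to compensate for it. By Theorem~\ref{thm:force}, any other solution with $h\in\cH$ and an adapted datum of small defect obeys \eqref{AHP} up to a small error. So the coefficients in \eqref{AHP} do not come from this choice.

\textbf{3)} The time $T$ is independent of $\eps$ and $\Lambda$, but it tends to zero with $\delta$. Some such restriction is to be expected for Lipschitz estimates: in the linear theory of \cite{Lighthill}, the vorticity of the wake is of order $1/\delta$ at the distance $\delta\eps$ from its axis. We do not know whether classical solutions can follow \eqref{AHP} on the whole of $[0,\bar T]$.
\end{rem}

\subsection{Examples of other limit dynamics}

When the defect is not small, the limit trajectory is not determined by the limit of the data.

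\begin{thm}\label{thm:other}
Let $b\in C([0,\bar T];\R^3)$, and let $h^*$ now be the solution, with the initial conditions \eqref{init}, of
\begin{equation}\label{AHPb}
\Big(\varrho+\frac12\Big)h''=-\frac32\nabla\bar q(t,h)+\frac12\big(\bar v(t,h)-h'\big)\wedge\big(\bar\omega(t,h)+b(t)\big).
\end{equation}
Then part (2) and the last sentence of Theorem~\ref{thm:main} hold for this $h^*$, with constants depending also on $\norm b_{L^\infty}$, except that the defect is only bounded by $M$.
\end{thm}

For instance, the lift can be suppressed or reversed. On the other hand, \eqref{forcelaw} shows that no adapted datum produces a drag in the limit.

\subsection{Case of a fast ball}

Assume that $\bar v(0,\cdot)$ is $1$-periodic in $x_1$, and consider its circulation along the closed lines parallel to $e_1$:
\[
\Gamma(x_\perp):=\int_0^1\bar v_1(0,x_1e_1+x_\perp)\dd x_1 .
\]
In the next statement the relative thickness of the tube tends to zero and no compensation is used.

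\begin{thm}\label{thm:fast}
For large $\Lambda$, let $\delta=\Lambda^{-1/(4N)}$ and $\eps\leq\Lambda^{-1/4}$, and let $h$ be given by Theorem~\ref{thm:main}(1). As $\Lambda\to\infty$, the function $\sigma\mapsto h_\perp(\sigma/\sqrt\Lambda)$ converges in $C^1_{\mathrm{loc}}([0,\infty))$ to the solution of
\[
(2\varrho+1)Z''=\nabla\Gamma(Z),\qquad Z(0)=Z'(0)=0 .
\]
\end{thm}

\subsection{Organization of the rest of the paper}

Section~\ref{sec:uniform} establishes the uniform lifespan. In Section~\ref{sec:lift} we compute $\omega^*$ and obtain Theorem~\ref{thm:force}. Theorems~\ref{thm:main} and \ref{thm:other} are proved in Section~\ref{sec:free}, and Theorem~\ref{thm:fast} in Section~\ref{sec:fast}. The Appendix (Section~\ref{sec:app}) contains the proof of Proposition~\ref{prop:wp}.

\section{Uniform estimates of the flow}\label{sec:uniform}

\subsection{Notation}

In this section and the next, we work in the variables $(s,y)$, in the setting of Theorem~\ref{thm:force}. We take $N=10N_0$, where $N_0\geq4$ will be chosen at the end of this section, and we set
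\[
K:=\delta^{-N_0},\qquad\tau:=KT=K^{-9}.
\]
Since $\alpha\leq\eps\leq T$, we have $S\geq1$ and $K\alpha\leq K\alpha S=\tau$. \emph{The implicit constants depend on $\bar v$ and $M$, but not on $N_0$}, and $\delta$ is always small enough.

We write $\cC=\cC_h/\eps$, $m_0(y)=m(\eps y)/\Lambda$ and $\omega_0=\omega_a(0)+\curl m_0$. By Definition~\ref{def:adapted},
\begin{equation}\label{data}
\begin{gathered}
|\omega_0|+\delta|\nabla\omega_0|\lesssim\alpha,\\
\omega_0=0\quad\text{in }\{r\leq2\}\cup\{\dist(y,\cC)\leq\delta,\ |y_1|\leq S/\delta\}.
\end{gathered}
\end{equation}
Since $h\in\cH$, we have $|h'|\lesssim\Lambda$, and therefore
\begin{equation}\label{estV}
|a|\lesssim1,\qquad|V'(s)|\lesssim\alpha/\delta,\qquad|V-e_1|\lesssim\tau .
\end{equation}
The goal of this section is the following.

\begin{prop}\label{prop:uniform}
If $N_0$ is large enough, depending on $\bar v$ and $M$, the solution of Proposition~\ref{prop:wp} exists on $[0,S]$ and satisfies there
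\begin{equation}\label{H}
\norm{z(s)}_*\leq K\alpha,\qquad\supp\omega(s)\subset\{r\geq1+1/K\}.
\end{equation}
\end{prop}

We argue by continuity. Until the end of the section, we assume that \eqref{H} holds on some interval $[0,S']\subset[0,S]$, and we work on this interval. Let $U:=U_{e_1}$. From \eqref{esta}, \eqref{neumann}, \eqref{estV} and \eqref{H} we get
\begin{gather}
|u|+|\us|\lesssim1,\qquad|\nabla\varphi|\lesssim r^{-3},\qquad|u-a|\lesssim r^{-3}+K\alpha,\label{u1}\\
|u-U|+|\us-e_1|\lesssim\tau+\alpha r,\qquad|\nabla(u-U)|\lesssim\tau,\label{u2}\\
|u-a-\nabla\Phi_{e_1}|+|\nabla(u-a-\nabla\Phi_{e_1})|\lesssim\tau r^{-3}+K\alpha,\label{u3}\\
\norm{\nabla u}_{C^{1/2}(\cF\cap B(y,1))}\lesssim\mu(y):=r^{-4}+K\alpha .\label{u4}
\end{gather}
We write $D=\de_s+u\cdot\nabla$. A \emph{trajectory} is an integral curve of $u$ in $\cF$.

\subsection{Labels of the streamlines}

Let $A(s,\cdot)$ be the inverse of the flow of $a$, and let $\gamma(s):=A(s,0)$. Then $\cC$ is the prolongation of the curve $\gamma([0,S])$. The next lemma does not involve the initial datum, and its constants depend only on $\bar v$.

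\begin{lem}\label{lem:curve}
We have $\gamma'=-e_1+O(\tau)$. There is a smooth function $g:\R\to e_1^\perp$, depending continuously on $h\in C^1$ in every $C^k$ norm, such that
\[
\Xi_0(y):=y_\perp-g(y_1)\qquad\text{and}\qquad\Xi(s,y):=\Xi_0(A(s,y))
\]
satisfy $\de_s\Xi+a\cdot\nabla\Xi=0$ and
\begin{gather}
|\Xi(s,0)|+|\nabla(\Xi-y_\perp)|+|\nabla^2\Xi|\lesssim\tau,\label{Xi1}\\
\big||\Xi_0(y)|-\dist(y,\cC)\big|\lesssim\tau\big(1+\dist(y,\cC)\big).\label{Xi2}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{esta} and $\alpha S=T$, we have $|\nabla A-\mathrm{Id}|+|\nabla^2A|\lesssim T$. Since $\de_sA+a\cdot\nabla A=0$, \eqref{estV} gives $\gamma'=-V\cdot\nabla A(s,0)=-e_1+O(\tau)$. So $\cC$ is the graph of a function $g_0$ with Lipschitz constant $O(\tau)$, which depends continuously on $h\in C^1$ in the uniform norm. Let $g$ be the convolution of $g_0$ with a fixed mollifier supported in $[-1,1]$. Then $|g-g_0|+|g'|+|g''|\lesssim\tau$, and $\Xi(s,0)=(g_0-g)(\gamma_1(s))$. The estimates follow.
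\end{proof}

The function $Y_0:=\kappa y_\perp$ satisfies $U\cdot\nabla Y_0=0$: the flow $U$ preserves the direction of $y_\perp$, and $\frac12|Y_0|^2$ is its Stokes stream function. Its counterpart for the true flow is
\[
Y:=\kappa\,\Xi .
\]

\begin{lem}\label{lem:DY}
In $\cF$ we have $|DY|+|\nabla DY|\lesssim\kappa^{-3}(\tau r^{-3}+K\alpha)$.
\end{lem}

\begin{proof}
We have
\[
DY=(u\cdot\nabla\kappa)\Xi+\kappa(u-a)\cdot\nabla\Xi,\qquad
0=(U\cdot\nabla\kappa)y_\perp+\kappa\nabla\Phi_{e_1}\cdot\nabla y_\perp .
\]
Subtracting,
\begin{align*}
DY={}&\big((u-U)\cdot\nabla\kappa\big)\Xi+(U\cdot\nabla\kappa)(\Xi-y_\perp)\\
&+\kappa(u-a-\nabla\Phi_{e_1})\cdot\nabla\Xi+\kappa\nabla\Phi_{e_1}\cdot\nabla(\Xi-y_\perp).
\end{align*}
Now $|\nabla\kappa|\lesssim\kappa^{-1}r^{-4}$, $|\nabla^2\kappa|\lesssim\kappa^{-3}r^{-5}$, and $|\Xi-y_\perp|\lesssim\tau r$ by \eqref{Xi1}. Each of the four terms, and its gradient, is then bounded by means of \eqref{u2}, \eqref{u3} and \eqref{Xi1}.
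\end{proof}

We deduce that a particle whose label is not too small keeps this label, and passes the ball in a logarithmic time.

\begin{lem}\label{lem:traj}
Let $\delta/2\leq\lambda\leq1/2$, and consider a trajectory on which $|Y|\geq\lambda$ at some time. Along this trajectory, for all $s_1,s_2\in[0,S']$,
\begin{gather}
|Y(s_1)-Y(s_2)|\leq\delta/8,\label{traj1}\\
\int_0^{S'}r^{-2}\dd s\lesssim\log\frac1\lambda,\qquad|s_1-s_2|\lesssim\big(r(s_1)+r(s_2)\big)\log\frac1\lambda .\label{traj2}
\end{gather}
\end{lem}

\begin{proof}
Let $J\subset[0,S']$ be the largest interval containing the given time on which $|Y|\geq\lambda/2$. Since $|Y|\lesssim\kappa r$, and $\kappa\gtrsim1$ for $r\geq2$, we have $\kappa\gtrsim\lambda$ on $J$.

We first prove \eqref{traj2} on $J$. This is clear if $r\geq S$ on $J$. Otherwise $r\lesssim S$ on $J$, because $u$ is bounded, and so $|u-U|\lesssim\tau$ by \eqref{u2}. Choose a constant $\ell\lesssim\log(1/\lambda)$ such that $\ell\geq1+|\log\kappa^2|$ on $J$, and set
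\[
L(y):=\ell\,(y_1+\Phi_{e_1})+n_1\log\kappa^2 .
\]
A direct computation gives
\begin{gather*}
|U|^2=(1-r^{-3})^2n_1^2+\Big(1+\frac1{2r^3}\Big)^2(1-n_1^2),\qquad U\cdot\nabla\log\kappa^2=\frac{3n_1}{r^4},\\
0\leq U\cdot\nabla n_1=\Big(1+\frac1{2r^3}\Big)\frac{1-n_1^2}r\leq|U|^2 .
\end{gather*}
Since $(1-r^{-3})^2+r^{-6}\geq\frac12$, it follows that
\[
U\cdot\nabla L\geq(\ell-|\log\kappa^2|)|U|^2+3n_1^2r^{-4}\geq\frac12 .
\]
Moreover $|\nabla L|\lesssim\lambda^{-2}$ and $|L|\lesssim\ell r$ on $J$. Hence $DL\geq\frac12-C\tau\lambda^{-2}\geq\frac14$. This gives the second inequality in \eqref{traj2}, and also
\[
\int_Jr^{-2}\dd s\lesssim\int_J\frac{DL}{(1+|L|/\ell)^2}\dd s\lesssim\ell .
\]

By Lemma~\ref{lem:DY}, the variation of $Y$ on $J$ is now at most $C\lambda^{-3}\tau\log(1/\lambda)$. This is $O(K\tau)$, hence at most $\delta/8\leq\lambda/4$. So $|Y|\geq3\lambda/4$ on $J$, and $J=[0,S']$.
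\end{proof}

\subsection{Estimates on the vorticity}

Since $D\omega=\omega\cdot\nabla u$, the support of $\omega$ is carried by the trajectories. We call a trajectory \emph{vortical} if it starts in $\supp\omega_0$.

\begin{lem}\label{lem:vort}
Every vortical trajectory satisfies
\begin{equation}\label{residence}
\int_0^{S'}r^{-2}\dd s\lesssim\log\frac1\delta .
\end{equation}
There is $N_1\geq3$, depending only on $\bar v$ and $M$, such that on $[0,S']$
\[
\norm{\omega}_{C^{1/2}(\R^3)}\leq\delta^{-N_1}\alpha,\qquad\supp\omega\subset\{r\geq1+\delta^{N_1}\}.
\]
\end{lem}

\begin{proof}
Let $\xi\in\supp\omega_0$. By \eqref{data}, $|\xi|\geq2$, and either $|\xi_1|\geq S/\delta$ or $\dist(\xi,\cC)\geq\delta$. In the first case the trajectory stays in $\{r\geq S\}$. In the second case $|Y(0,\xi)|\geq\delta/2$ by \eqref{Xi2}, and Lemma~\ref{lem:traj} applies. This proves \eqref{residence}.

In the rest of the proof, $C$ denotes various constants depending only on $\bar v$ and $M$. Along a vortical trajectory $X$, \eqref{residence} and $K\alpha S\leq1$ give $\int_0^{S'}\mu(X)\dd s\lesssim\log(1/\delta)$. By \eqref{u4} and Gronwall's lemma, $|\omega|\leq\delta^{-C}\alpha$. For $r\leq2$ we have $|Dr|=|u\cdot n|\lesssim r-1$, that is, $|D\log(r-1)|\lesssim r^{-2}$. Since $r\geq2$ initially, we get $r-1\geq\delta^C$ along $X$.

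For the H\"older estimate at time $s$, it is now enough to consider $y=X(s)\in\supp\omega(s)$ and $\tilde y$ with $|y-\tilde y|$ smaller than a large fixed power of $\delta$. Then $\tilde y\in\cF$. By \eqref{u4} and Gronwall's lemma, the trajectory $\tilde X$ with $\tilde X(s)=\tilde y$ satisfies $|X-\tilde X|\leq\delta^{-C}|y-\tilde y|\leq\frac14$ on $[0,s]$. On this interval, $\zeta:=\omega(X)-\omega(\tilde X)$ therefore satisfies
\[
|\zeta'|\lesssim\mu(X)\big(|\zeta|+\delta^{-C}\alpha|y-\tilde y|^{1/2}\big),\qquad|\zeta(0)|\leq\delta^{-C}\alpha|y-\tilde y| .
\]
Hence $|\zeta(s)|\leq\delta^{-C}\alpha|y-\tilde y|^{1/2}$.
\end{proof}

\subsection{Estimates on the velocity}

The H\"older norm of the vorticity does not control the large scales of $z$. For those we use the impulse formulation of the Euler equations, see for instance \cite{Oseledets}.

\begin{lem}\label{lem:vel}
On $[0,S']$ we have $\norm z_*\lesssim\delta^{-N_1}\alpha$.
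\end{lem}

\begin{proof}
Let $p$ be the solution of the linear equation
\begin{equation}\label{impulse}
\de_sp+\us\cdot\nabla p+(\nabla\us)^Tp=z\wedge\omega_a+\nabla\varphi\wedge\omega,\qquad p(0)=m_0,
\end{equation}
where $((\nabla\us)^Tp)_i=\sum_jp_j\de_i\us_j$. By \eqref{sharp} and the equation of $a$, both $\curl p$ and $\curl z$ solve
\[
\de_s\Omega+\curl(\Omega\wedge\us)=\curl(z\wedge\omega_a+\nabla\varphi\wedge\omega),\qquad\Omega(0)=\curl m_0 .
\]
So they are equal, and since $p\in L^2$ we have $z=\PP p$.

Let $X^\sharp$ be the flow of $\us$ in $\R^3$. It preserves the volume, and it is bi-Lipschitz with constant at most $2$, because $S\norm{\nabla\us}_{L^\infty}\lesssim\tau$. So composition with $X^\sharp$ or its inverse is bounded for the norm of $\cM$. We integrate \eqref{impulse} along $X^\sharp$, and use Lemma~\ref{lem:morrey}, \eqref{u1} and Lemma~\ref{lem:vort}. This gives
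\begin{equation}\label{gronwallM}
\norm{z(s)}_\cM\lesssim\norm{m_0}_\cM+\alpha\int_0^s\norm z_\cM\dd s'+\delta^{-N_1}\alpha\norm G_\cM,
\end{equation}
where
\[
G(\xi):=\int_0^{S'}\big(1+|X^\sharp(s,\xi)|\big)^{-3}\dd s .
\]
The field $m_0$ is bounded by $M\alpha/\delta$ and supported within the distance $3/\delta$ of the Lipschitz graph $\cC$. Hence $\norm{m_0}_\cM\lesssim\delta^{-2}\alpha$.

We claim that $\norm G_\cM\lesssim1$. By \eqref{u1} and \eqref{u2}, an integral curve of $\us$ which meets $\{r\leq3S\}$ stays in $\{r\lesssim S\}$, where its first coordinate increases at a speed at least $\frac12$. In particular $\int_0^{S'}(1+|X^\sharp|)^{-2}\dd s\lesssim1$ on these curves, and the same bound is obvious on the others. By the Cauchy--Schwarz inequality, $G^2\lesssim\int_0^{S'}(1+|X^\sharp|)^{-4}\dd s$. For $\xi\in\R^3$ and $\rho\geq1$, a change of variables then gives
\[
\int_{B(\xi,\rho)}G^2\lesssim\int_{\R^3}\frac{\big|\{s\in[0,S']:\ |X^\sharp(s,\xi)-y|\leq2\rho\}\big|}{(1+|y|)^4}\dd y .
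\]
The numerator is at most $S$. This is enough if $\rho\geq S$, and it shows that the region $|y|>S$ contributes $O(1)$. If $\rho\leq S$ and $|y|\leq S$, the numerator vanishes unless the curve meets $\{r\leq3S\}$, and it is then at most $8\rho$. So the integral is $O(\rho)$, which proves the claim.

Since $\alpha S\leq1$, \eqref{gronwallM} yields $\norm z_\cM\lesssim\delta^{-N_1}\alpha$. We conclude with the interior Schauder estimate $\norm z_{C^{1,1/2}}\lesssim\norm{\omega-\omega_a}_{C^{1/2}}+\norm z_\cM$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
We choose $N_0=N_1+1$. At $s=0$, \eqref{data}, the bound on $\norm{m_0}_\cM$ and the Schauder estimate give $\norm z_*\lesssim\delta^{-2}\alpha$, so \eqref{H} holds for a short time. On any interval $[0,S']$ where it holds, Lemmas~\ref{lem:vort} and \ref{lem:vel} give \eqref{H} with $K/2$ in place of $K$, if $\delta$ is small. The result follows by continuity and Proposition~\ref{prop:wp}, with $d=1/K$.
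\end{proof}

\section{Expansion of the lift: Proof of Theorem~\ref{thm:force}}\label{sec:lift}

All the estimates of Section~\ref{sec:uniform} now hold with $S'=S$. For $s\in[0,S]$ and $y\in\cF$, we denote by $\xi=\xi(s,y)$ the initial point of the trajectory which is at $y$ at time $s$. We set
\[
\lambda=\lambda(s):=7\delta+\frac1{1+s}.
\]

\begin{prop}\label{prop:lift}
We have $|\omega\cdot\nabla Y_0|\lesssim\alpha$ on $[0,S]\times\cF$. For each $s$ there is a set $\cG_s\subset\cF$ with $\nu(\cF\setminus\cG_s)\lesssim\lambda$ such that, for $y\in\cG_s$,
\begin{gather}
|\xi|>4,\qquad\dist(\xi,\cC)>5\delta,\qquad|\xi-\gamma(s)|\leq\delta^{-1/2},\label{good1}\\
(\omega\cdot\nabla Y_0)(s,y)=\omega_a(s,0)_\perp+\curl m_0(\xi)_\perp+O(\alpha\lambda).\label{good2}
\end{gather}
\end{prop}

\begin{proof}
We use Ertel's identity $D(\omega\cdot\nabla Y)=\omega\cdot\nabla DY$. On the support of $\omega$ we have $|\omega|\lesssim K\alpha$ and $\kappa\gtrsim K^{-1/2}$. So Lemma~\ref{lem:DY} and \eqref{residence} show that $\omega\cdot\nabla Y$ varies by $O(\alpha K^3\tau)$ along a vortical trajectory. Moreover $|\nabla(Y-Y_0)|\lesssim\tau/\kappa$ by \eqref{Xi1}, and $\nabla Y_0=\nabla y_\perp+O(r^{-3})$ on $\supp\omega_0$. Since $K^3\tau\leq\delta$, we get
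\begin{equation}\label{ertel}
(\omega\cdot\nabla Y_0)(s,y)=\omega_0(\xi)_\perp+O\big(\alpha(\delta+|\xi|^{-3})\big).
\end{equation}
This also holds on the other trajectories, where $\omega=0$. The first claim follows.

Let $\lambda_0$ be a small constant. If $\lambda>\lambda_0$ we take $\cG_s=\emptyset$. Otherwise we take
\[
\cG_s:=\big\{y\in\cF\ :\ r\leq\lambda^{-1/3},\ |Y(s,y)|\geq\lambda\big\}.
\]
For $r\leq\lambda^{-1/3}$ we have $|Y-Y_0|\leq C\tau r\leq\lambda$. Hence
\[
\cF\setminus\cG_s\subset\{r>\lambda^{-1/3}\}\cup\{\kappa^2<2\lambda\}\cup\{|y_\perp|^2<2\lambda\}.
\]
Since $w\lesssim r^{-6}$, each of these sets has $\nu$-measure $O(\lambda)$.

Let $y\in\cG_s$. Lemma~\ref{lem:traj} applies to its trajectory. As $s\geq1/\lambda-1$, \eqref{traj2} gives, for some $c>0$ and for $\lambda_0$ small,
\[
|\xi|\geq\frac{c\,s}{\log(1/\lambda)}-\lambda^{-1/3}\geq\lambda^{-1/3}>4 .
\]
By \eqref{traj1}, $|\Xi_0(\xi)|\geq|Y(0,\xi)|>6\delta$, so $\dist(\xi,\cC)>5\delta$ by \eqref{Xi2}. By \eqref{u1} and \eqref{traj2}, $\int_0^s|u-a|\dd s'\lesssim\log(1/\lambda)$ along the trajectory. Since $DA=(u-a)\cdot\nabla A$,
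\[
|\xi-\gamma(s)|\leq|\xi-A(s,y)|+|A(s,y)-A(s,0)|\lesssim\lambda^{-1/3}\leq\delta^{-1/3}.
\]
This proves \eqref{good1}. In the same way, $D\omega_a=\omega_a\cdot\nabla a+(u-a)\cdot\nabla\omega_a$ and \eqref{esta} give
\[
|\omega_a(0,\xi)-\omega_a(s,0)|\lesssim\alpha^2S+\alpha\eps\lambda^{-1/3}\lesssim\alpha\lambda .
\]
Together with \eqref{ertel} and $|\xi|^{-3}\leq\lambda$, this proves \eqref{good2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:force}]
The existence is given by Proposition~\ref{prop:uniform}. We have $\curl v=\omega/\alpha$ and $v-\bar v=\Lambda(u-a)$. Since $CK^2\leq\delta^{-N/2}$, the bounds \eqref{fluidest} follow from \eqref{H} and \eqref{u1}, and the bound on $R$ follows from \eqref{omegastar}.

Let $\Pi f:=f-(f_1/V_1)V$ be the projection onto $e_1^\perp$ along $V$. Then $V\wedge\Pi f=V\wedge f$ and $|\Pi f-f_\perp|\lesssim\tau|f|$. So \eqref{forceformula} is \eqref{forcelaw} with
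\begin{equation}\label{defE}
E:=\Pi\big(\omega^*-\bar\omega(t,h)\big).
\end{equation}
By \eqref{H}, $|\omega^*|\lesssim K^{3/2}$, so that $E=(\omega^*-\bar\omega(t,h))_\perp+O(\delta)$. Now $\alpha\omega^*_\perp=\int\omega\cdot\nabla Y_0\dd\nu$ and $\alpha\bar\omega(t,h)=\omega_a(s,0)$. As $\nu$ is a probability measure, Proposition~\ref{prop:lift} gives
\begin{equation}\label{Eformula}
E=\frac1\alpha\int_{\cG_s}\curl m_0(\xi(s,y))_\perp\dd\nu(y)+O(\lambda(s)).
\end{equation}
By \eqref{good1}, the first term is bounded by $\eta$. This proves \eqref{errors}.
\end{proof}

\section{The free ball: Proof of Theorems~\ref{thm:main} and \ref{thm:other}}\label{sec:free}

We treat both theorems together, with $b=0$ for Theorem~\ref{thm:main}. When $\eps\leq\delta^3T$, we have $S\geq\delta^{-3}$, and we divide $[0,S]$ into intervals $I_1,\dots,I_J$ of length between $\delta^{-3}$ and $2\delta^{-3}$. We let
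\[
\mathcal B:=\big\{\beta=(\beta_1,\dots,\beta_J)\in(e_1^\perp)^J\ :\ |\beta_j|\leq1+\norm b_{L^\infty}\big\}.
\]
The vector $\beta_j$ is the vorticity that we add to the fluid met by the ball during $I_j$. For Theorem~\ref{thm:main}(1) we take instead $\mathcal B=\{0\}$, and no subdivision is needed. We give $\cH$ the $C^1$ topology, for which it is convex and compact.

\subsection{Construction of the initial data}

\begin{lem}\label{lem:data}
There is a continuous map $(h,\beta)\mapsto m_0$ from $\cH\times\mathcal B$ to $H^\infty$ with the following properties.
\begin{enumerate}
\item The corresponding datum is adapted to $h$, with $M$ depending only on $\bar v$ and $\norm b_{L^\infty}$. Its defect is $O(\max_j|\beta_j|)$, and $m_0=0$ for $|y_1|\geq2S/\delta$.
\item If $s\in I_j$ is at a distance at least $1/\delta$ from the ends of $I_j$, and $\xi$ satisfies \eqref{good1}, then $\curl m_0(\xi)=\alpha\beta_j$.
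\end{enumerate}
\end{lem}

\begin{proof}
Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $\hat\beta(y_1)$ be the convolution, with a fixed mollifier supported in $[-1,1]$, of the function equal to $\beta_j$ on $\gamma_1(I_j)$ and to $0$ elsewhere. We set
\[
m_1:=\alpha\,\chi(\delta|\Xi_0|)\,\chi(\delta y_1/S)\,\big((\hat\beta\wedge\Xi_0)\cdot e_1\big)\,e_1,\qquad\tilde\omega:=\omega_a(0)+\curl m_1 .
\]
Then $|m_1|\lesssim\alpha/\delta$. The curl of $m_1$ involves only derivatives in $y_\perp$. Therefore $|\curl m_1|+|\nabla\curl m_1|\lesssim\alpha\max_j|\beta_j|$, and
\begin{equation}\label{curlm1}
\curl m_1=\alpha\hat\beta(y_1)\qquad\text{if }|\Xi_0|\leq1/\delta\text{ and }|y_1|\leq S/\delta .
\end{equation}

To divert the vortex lines, we pull $\tilde\omega$ back by a map which collapses the tube onto a curve. Let
\[
\Psi(y):=y-\theta(y)\Xi_0(y),\qquad
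1-\theta:=\big(1-\chi(r/2)\big)\Big(1-\chi\Big(\frac{|\Xi_0|}{2\delta}\Big)\chi\Big(\frac{\delta y_1}S\Big)\Big).
\]
By \eqref{Xi2}, $\theta=1$ on the set in \eqref{data}, and $\theta=0$ when $r>4$ and $\dist(y,\cC)>5\delta$. The cutoff at scale $\delta$ varies only where $|\Xi_0|\leq4\delta$, so
\[
|\Psi-\mathrm{Id}|+|\nabla\Psi|+\delta|\nabla^2\Psi|\lesssim1 .
\]
Let $\omega_0:=(\operatorname{cof}\nabla\Psi)^T\,\tilde\omega\circ\Psi$ be the pull-back of $\tilde\omega$, seen as a closed $2$-form. Then $|\omega_0|+\delta|\nabla\omega_0|\lesssim\alpha$. Where $\theta=1$ we have $\Psi(y)=y_1e_1+g(y_1)$, so that $\nabla\Psi$ has rank one and $\omega_0=0$.

With $\Psi_\sigma:=\mathrm{Id}+\sigma(\Psi-\mathrm{Id})$, the homotopy formula for closed forms gives $\omega_0=\tilde\omega+\curl m_2$, where
\[
m_2:=\int_0^1(\nabla\Psi_\sigma)^T\big[(\tilde\omega\circ\Psi_\sigma)\wedge(\Psi-\mathrm{Id})\big]\dd\sigma .
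\]
This field is $O(\alpha)$ and supported in $\supp\theta$. So $m_0:=m_1+m_2$ satisfies (1). It depends continuously on $(h,\beta)$, since $g$ and $\hat\beta$ do.

Finally, let $s$ and $\xi$ be as in (2). Then $m_2=0$ near $\xi$, and \eqref{curlm1} applies at $\xi$. Since $\gamma_1'=-1+O(\tau)$, the interval $[\xi_1-1,\xi_1+1]$ lies in $\gamma_1(I_j)$, so $\hat\beta(\xi_1)=\beta_j$.
\end{proof}

\subsection{The fixed point}

We apply Theorem~\ref{thm:force} with the constant $M$ of Lemma~\ref{lem:data}. To each $(h,\beta)\in\cH\times\mathcal B$ there correspond a flow on $[0,T]$ and two continuous functions $E$ and $R$, given by \eqref{defE} and Proposition~\ref{prop:force}. By Propositions~\ref{prop:wp}, \ref{prop:force} and \ref{prop:uniform}, they depend continuously on $(h,\beta)$ in the uniform norm. We define $\tilde h$ by the initial conditions \eqref{init} and
\begin{equation}\label{htilde}
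\Big(\varrho+\frac12\Big)\tilde h''=-\frac32\nabla\bar q(t,h)+\frac12\big(\bar v(t,h)-h'\big)\wedge\big(\bar\omega(t,h)+E\big)+R .
\end{equation}
By \eqref{errors}, $|\tilde h''|\lesssim\Lambda$ with a constant independent of $\delta$. So $\tilde h\in\cH$ if $\delta_0$ is small. If $\tilde h=h$, then $h\in C^2$, and \eqref{forcelaw} shows that Newton's law \eqref{newton} holds.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
With $\beta=0$, Schauder's theorem gives a fixed point of $h\mapsto\tilde h$. Its defect is zero, and the estimate follows from \eqref{htilde} and \eqref{errors}, since $|R|\leq\delta^{N/2}\leq\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) and of Theorem~\ref{thm:other}]
We regard $E$ and $b$ as functions of $s$, and we also set
\[
\tilde\beta_j:=\beta_j-\frac1{|I_j|}\int_{I_j}(E-\Pi b)\dd s\in e_1^\perp .
\]
Let $s\in I_j$ be at a distance at least $1/\delta$ from the ends of $I_j$. Then $\lambda(s)\leq8\delta$, and \eqref{Eformula} and Lemma~\ref{lem:data}(2) give $E(s)=\beta_j+O(\delta)$. The remaining $s$ form a fraction at most $2\delta^2$ of $I_j$, and $E$ is bounded there. Hence
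\begin{equation}\label{betatilde}
|\tilde\beta_j|\leq\norm b_{L^\infty}+C\delta .
\end{equation}
So $(h,\beta)\mapsto(\tilde h,\tilde\beta)$ maps $\cH\times\mathcal B$ continuously into itself, and it has a fixed point $(h^\eps,\beta)$. This gives a classical solution of \eqref{euler}--\eqref{init}. When $b=0$, its defect is $O(\delta)$ by \eqref{betatilde}.

By \eqref{htilde} and $V\wedge\Pi b=V\wedge b$, the path $h^\eps$ solves \eqref{AHPb} with the additional term
\[
f^\eps:=\frac\Lambda2\,V\wedge(E-\Pi b)+R
\]
on the right-hand side. We now fix $\delta$ and $\Lambda$ and let $\eps\to0$. In the variable $t$, the intervals $I_j$ have length $O(\eps)$, and $V$ is uniformly Lipschitz by \eqref{estV}. The function $E-\Pi b$ is bounded and, at the fixed point, it has zero mean on each $I_j$. Also $R=O(\eps)$. Therefore
\[
\sup_{t\leq T}\Big|\int_0^tf^\eps\dd t'\Big|=O(\eps).
\]
The velocities $(h^\eps)'$ and $(h^*)'$ are bounded. So Gronwall's lemma, applied to the integrated form of \eqref{AHPb}, gives $\norm{h^\eps-h^*}_{C^1([0,T])}=O(\eps)$.

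In all cases \eqref{fluidest} comes from Theorem~\ref{thm:force}, and $m$ is supported in a tube of radius $3\eps/\delta$ and length $O(\Lambda T/\delta)$, whose volume is $O(\eps^2)$.
\end{proof}

\section{The fast ball: Proof of Theorem~\ref{thm:fast}}\label{sec:fast}

Fix $\sigma_0>0$ and let $t=\sigma/\sqrt\Lambda$ with $0\leq\sigma\leq\sigma_0$. For large $\Lambda$ we have $t\leq T=\Lambda^{-1/4}$. By Theorem~\ref{thm:main}(1), $|h''|\lesssim\Lambda$, so that $h'=-\Lambda e_1+O(\sqrt\Lambda)$. The same theorem then shows that $Z_\Lambda(\sigma):=h_\perp(t)$ satisfies
\[
(2\varrho+1)Z_\Lambda''=e_1\wedge\bar\omega(0,h)+O\Big(\Lambda^{-1/2}+\delta+\frac1{1+\sqrt\Lambda\,\sigma}\Big),
\]
with $Z_\Lambda(0)=0$ and $Z_\Lambda'(0)=O(\Lambda^{-1/2})$. The error term tends to zero in $L^1(0,\sigma_0)$.

At time zero, $e_1\wedge\bar\omega=\nabla\bar v_1-\de_1\bar v$, and the mean of this field in $x_1$ is $\nabla\Gamma$. Hence
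\[
e_1\wedge\bar\omega(0,x)=\nabla\Gamma(x_\perp)+\de_1H(x),
\]
where $H$ and $\nabla H$ are bounded. We have $\frac{\mathrm d}{\mathrm d\sigma}H(h)=-\sqrt\Lambda\,\de_1H(h)+O(1)$, so the integral of $\de_1H(h)$ over $[0,\sigma]$ is $O(\Lambda^{-1/2})$. Thus, uniformly on $[0,\sigma_0]$,
\[
(2\varrho+1)Z_\Lambda'(\sigma)=\int_0^\sigma\nabla\Gamma(Z_\Lambda)\dd\sigma'+o(1).
\]
Since $\nabla\Gamma$ is Lipschitz, Gronwall's lemma concludes the proof. \qed

\section{Appendix. Well-posedness at fixed radius}\label{sec:app}

\begin{proof}[Proof of Proposition~\ref{prop:wp}]
Here the constants may depend on all the parameters. Let $\chi_d$ be a smooth function, equal to $0$ near $\overline B$ and to $1$ for $r\geq1+d/2$. For a divergence-free field $z$, let $\psi:=\chi_d\nabla\varphi$, with $\varphi$ as in \eqref{decomp}. The map $z\mapsto\psi$ is affine. By the normal trace theorem, interior regularity and the decay of $\nabla\varphi$, for every $k$,
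\[
\norm\psi_{H^k}\leq C_k\big(1+\min(\norm z_{L^2},\norm z_{L^\infty})\big).
\]
Consider the equation
\begin{equation}\label{trunc}
\de_sz+\PP\big[(a+z+\psi)\cdot\nabla z+(\nabla(a+\psi))^Tz+\omega_a\wedge(z+\psi)\big]=0,\qquad z(0)=\PP m_0 .
\end{equation}
This is the Euler equation in $\R^3$ with an additional smooth drift and smooth terms of order zero. The usual commutator estimates give, for $k\geq3$,
\begin{equation}\label{tame}
\frac{\mathrm d}{\mathrm ds}\norm z_{H^k}\leq C_k\big(1+\norm z_{W^{1,\infty}}\big)\big(1+\norm z_{H^k}\big).
\end{equation}
Two solutions which are bounded in $H^3$, associated with two paths, satisfy
\begin{equation}\label{stab}
\frac{\mathrm d}{\mathrm ds}\norm{z_1-z_2}_{L^2}\leq C\big(\norm{z_1-z_2}_{L^2}+\norm{a_1-a_2}_{W^{1,\infty}}\big).
\end{equation}
With these two estimates, the mollification scheme of \cite[Chapter 3]{MB} gives a unique local solution of \eqref{trunc} in every $H^k$, which can be continued as long as $\norm z_{W^{1,\infty}}$ is bounded. The field $a$ depends continuously on $h\in C^1$ in every $W^{k,\infty}$. So the continuous dependence follows from \eqref{tame}, \eqref{stab} and interpolation.

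Up to a gradient, the bracket in \eqref{trunc} equals $\omega\wedge(\us+\psi)-\omega_a\wedge a$, where $\us=a+z$ and $\omega=\curl\us$. Adding the equation of $a$, we see that $\de_s\us+\omega\wedge(\us+\psi)$ is a gradient. In particular, the support of $\omega$ is transported by the smooth bounded field $\us+\psi$. As long as it lies in $\{r\geq1+d/2\}$, we have $\omega\wedge\psi=\omega\wedge\nabla\varphi$, and \eqref{trunc} is equivalent to \eqref{sharp}. This is the case for a positive time after any time at which $\supp\omega\subset\{r\geq1+d\}$, which completes the proof.
\end{proof}

\end{document}
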